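\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Profile decomposition]{Profile decomposition of Struwe--Solimini for manifolds without curvature assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Sobolev embedding on a Riemannian manifold admits a profile decomposition as soon as the embedding exists. If $H^{1,p}(M)$ or $\dot H^{1,p}(M)$ embeds into $L^q(M)$, $1<p<q<\infty$, then every bounded sequence has a subsequence that is a sum of decoupled bubbles and of a remainder vanishing in the Lorentz spaces $L^{q,t}(M)$, $t>p$. Nothing is assumed about curvature, injectivity radius, volume doubling or Poincar\'e inequalities. The profiles are defined on limits of rescalings of $M$, which we identify when the Ricci curvature is bounded from below. This extends the theorem of Sandeep and Tintarev, which concerns $H^{1,2}(M)$ for $M$ of bounded geometry.
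\end{abstract}
\maketitle

\section{Introduction}

When an embedding $E\hookrightarrow F$ of Banach spaces is not compact, a weakly convergent sequence in $E$ may stay away from its limit in the norm of $F$. A \emph{profile decomposition} accounts for this \emph{defect of compactness}. It writes a subsequence, up to an error vanishing in $F$, as a sum of mutually decoupled \emph{bubbles}, each of which is a fixed function, the \emph{profile}, carried to a varying place and scale.

Struwe \cite{Struwe} found such a decomposition for Palais--Smale sequences of a critical elliptic problem. For arbitrary bounded sequences in $\dot H^{1,p}(\R^N)$ it is due to Solimini \cite{Solimini}, whose remainder vanishes in Lorentz spaces; see also \cite{Gerard,Jaffard}. The Euclidean theory and its abstract form \cite{SoliTi} depend on a group of translations and dilations, which a general manifold does not have.

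Let $M$ be a smooth Riemannian manifold without boundary, let $\mu$ be a measure on $M$ with smooth positive density, and let $V\ge0$ be a locally bounded Borel function. For $1<p<\infty$ we denote by $H$ the completion of $C_0^\infty(M)$ in the norm given by
\[
\|u\|^p=\int_M(|du|^p+V|u|^p)\,d\mu .
\]
Thus $H=H^{1,p}(M)$ if $V=1$, and $H=\dot H^{1,p}(M)$ if $V=0$. Lebesgue norms are written $\|\cdot\|_q$. Our only standing hypothesis is that for some $q\in(p,\infty)$ and $K>0$
\begin{equation}\label{eq:S}
\|u\|_q\le K\|u\|,\qquad u\in C_0^\infty(M).
\end{equation}
We define numbers $N>p$ and $s>0$ by
\[
\frac1N=\frac1p-\frac1q,\qquad s=\frac Nq=\frac{N-p}p .
\]
In the principal case $\mu$ is the Riemannian measure and $q=p^*$ is the critical exponent, so that $N=\dim M$. The manifold need not be complete or connected; different components are at infinite distance. Taking a disjoint union, one therefore also covers sequences of manifolds with a common constant $K$.

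The starting point of this paper is the theorem of Sandeep and Tintarev \cite[Theorem 4.2]{SaTi}, a profile decomposition for $H^{1,2}(M)\hookrightarrow L^{2^*}(M)$ when $M$ has bounded geometry. This means that the injectivity radius is positive and that the curvature tensor is bounded together with all its derivatives. Their theorem followed the compact case \cite{DevT} and the subcritical case \cite{SkrTi}. Two restrictions are discussed in \cite{SaTi}. One is bounded geometry, and \cite{SkrTi} points out the difficulties to be expected without it, even when the embedding exists. The other is the exclusion of $\dot H^{1,2}(M)$, where one has to describe \emph{deflations}, that is, bubbles whose scale tends to infinity.

Outside bounded geometry, the closest results known to us assume a lower Ricci bound. Nobili and Violo \cite{NV1,NV2} proved concentration compactness for extremizing sequences of Sobolev inequalities, where a single profile appears on a Gromov--Hausdorff limit. Antonelli, Nardulli and Pozzetta \cite{ANP} decomposed perimeter-minimizing sequences into pieces on limit spaces at infinity. On arbitrary metric spaces, Mari\c s \cite{Maris} decomposed sequences of measures at a fixed scale.

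Our main result, Theorem \ref{thm:main}, removes both restrictions of \cite{SaTi}: a profile decomposition holds under \eqref{eq:S} alone. It holds for every $p\in(1,\infty)$, it includes deflations, and its remainder vanishes in the optimal range of Lorentz spaces. It applies, for instance, to all Cartan--Hadamard manifolds and all minimal submanifolds of Euclidean space. Under a lower Ricci bound the profiles are Sobolev functions on noncollapsed Ricci limit spaces, among them the asymptotic cones of $M$. For bounded geometry one obtains the decomposition of \cite{SaTi}. Struwe's theorem also extends to every manifold satisfying \eqref{eq:S}.

Normal coordinates are replaced by two consequences of \eqref{eq:S}. First, a level set of a function of bounded norm is almost covered by a bounded number of small balls (Lemma \ref{lem:cover}). Second, a set of bounded measure can be cut into a bounded number of cells on which all functions of bounded norm are nearly constant in the mean (Lemma \ref{lem:rellich}). Charts and limit spaces are built from these cells. Passing to a limit of energies on varying spaces is in the spirit of \cite{KK,KS}.

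In full generality a limit space is a pseudometric measure space whose Sobolev norm is a $\Gamma$-limit. It describes the part of $M$ where the sequence concentrates, and we do not claim that its norm is the integral of a gradient. Remark \ref{rem:sheets} shows that Gromov--Hausdorff limits cannot be used in its place.

Section 2 contains the covering lemma and the vanishing lemma. In Section 3 we prove uniform local compactness, define profiles and bubbles, and show that bubbles decouple. Section 4 contains the main theorem and its corollaries. The Appendix records elementary properties of $H$, constructs the limit spaces, and identifies them under a Ricci bound.

\section{Vanishing lemma}

We write $B(y,r)$ for open geodesic balls, and use Borel representatives of all functions. The truncations and cut-offs below belong to $H$ by Section \ref{app:H}.

By \emph{rescaling by} $r>0$ we mean dividing distances by $r$ and replacing $\mu$, $V$, $u$ by $r^{-N}\mu$, $r^pV$, $r^su$. This preserves $\|u\|$, $\|u\|_q$ and \eqref{eq:S}. Dependence of constants on $p,q,K$ is not indicated. The constants in Lemmas \ref{lem:lieb}, \ref{lem:cover} and \ref{lem:rellich} do not otherwise depend on $M,\mu,V$, so they are the same for all rescalings.

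We begin with a version of Lieb's lemma \cite{Lieb}. Centering the ball near a maximum of an eigenfunction is a known device for $p=2$, see \cite{GM}.

\begin{lem}\label{lem:lieb}
There is $c>0$ with the following property. Let $u\in H\setminus\{0\}$, let $A=\{u\ne0\}$ have finite measure, and let $\|u\|_p\ge\rho\|u\|$ with $\rho>0$. Then $\mu(A\cap B(y,\rho))\ge c\rho^N$ for some $y\in M$.
\end{lem}

\begin{proof}
Step 1. After rescaling, $\rho=1$. Let $H_A$ be the subspace of functions vanishing a.e. outside $A$. A bounded sequence in $H_A$ is bounded in $L^q$ and has an a.e. convergent subsequence, which converges in $L^p$ because $\mu(A)<\infty$. Hence the infimum $\lambda\le1$ of $\|v\|^p/\|v\|_p^p$ on $H_A\setminus\{0\}$ is attained at some $\phi\ge0$, and
\begin{equation}\label{eq:EL}
\int_M(|d\phi|^{p-2}d\phi\cdot dv+V\phi^{p-1}v)\,d\mu=\lambda\int_M\phi^{p-1}v\,d\mu,\quad v\in H_A.
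\end{equation}

Step 2. We show by De Giorgi's iteration that there is $\eps_0>0$ such that, for all $y\in M$ and $t>0$,
\begin{equation}\label{eq:DG}
\int_{B(y,1)}\phi^p\,d\mu\le\eps_0t^p\quad\Longrightarrow\quad\phi\le t\ \text{ a.e. in }B(y,\tfrac12).
\end{equation}
By homogeneity let $t=1$. For $i\ge0$ put
\[
t_i=1-2^{-i},\quad B_i=B(y,\tfrac12+2^{-i-1}),\quad a_i=\int_{B_i}(\phi-t_i)_+^p\,d\mu .
\]
Let $f=(\phi-t_{i+1})_+$, and let $0\le\eta\le1$ be $2^{i+2}$-Lipschitz, equal to $1$ on $B_{i+1}$ and to $0$ outside $B_i$. Test \eqref{eq:EL} with $\eta^pf$. On $\{f>0\}$ we have $f\le\phi\le2^{i+1}(\phi-t_i)$, so Young's inequality gives
\[
\|\eta f\|^p\le C\int_{\{f>0\}}(f^p|d\eta|^p+\eta^p\phi^p)\,d\mu\le C2^{ip}a_i .
\]
Also $\mu\{\eta f\neq0\}\le2^{(i+1)p}a_i$. By H\"older's inequality and \eqref{eq:S},
\[
a_{i+1}\le K^p\|\eta f\|^p\,\mu\{\eta f\ne0\}^{p/N}\le C_1 4^{ip}a_i^{1+p/N}.
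\]
If $C_1a_0^{p/N}\le4^{-N}$, induction gives $a_i\le4^{-iN}a_0\to0$. This proves \eqref{eq:DG}.

Step 3. Since $\phi\in L^p$, \eqref{eq:DG} shows that $\phi$ is bounded. For $t=\frac12\|\phi\|_\infty$ the conclusion of \eqref{eq:DG} fails at some $y$. At this point
\[
\eps_02^{-p}\|\phi\|_\infty^p<\int_{B(y,1)}\phi^p\,d\mu\le\|\phi\|_\infty^p\,\mu(A\cap B(y,1)).\qedhere
\]
\end{proof}

\begin{lem}[Covering lemma]\label{lem:cover}
For every $\eps>0$ there is $n(\eps)\in\N$ such that, whenever $\|u\|\le1$, the set $\{|u|>\eps\}$ is covered, up to a set of measure at most $\eps$, by $n(\eps)$ balls of radius $\eps$.
\end{lem}

\begin{proof}
Let $f=(|u|-\eps/2)_+$ and $A=\{f>0\}$. Then $\mu(A)\le(2K/\eps)^q$ and $\|f\|_p\le K\mu(A)^{1/N}$. Let $0<\rho\le\eps/6$, and take a maximal family of disjoint balls $B(z_i,\rho)$ with $\mu(A\cap B(z_i,\rho))\ge c\rho^N$. It has at most $\mu(A)/(c\rho^N)$ members. Put
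\[
\eta=\min\{1,(2\eps^{-1}\operatorname{dist}(\cdot,\{z_i\})-1)_+\},\qquad v=\eta f,
\]
with $\eta=1$ if the family is empty. Then $\|v\|\le1+2\|f\|_p/\eps\le C_\eps$, where $C_\eps$ does not depend on $\rho$.

Suppose that $\|v\|_p>\rho C_\eps$. Lemma \ref{lem:lieb} gives a ball with $\mu(\{v\ne0\}\cap B(y,\rho))\ge c\rho^N$. It contains a point at distance more than $3\rho$ from all the $z_i$, so it is disjoint from all the $B(z_i,\rho)$. This contradicts maximality. Hence $\|v\|_p\le\rho C_\eps$.

On $\{|u|>\eps\}\setminus\bigcup_iB(z_i,\eps)$ we have $v>\eps/2$, so this set has measure at most $(2\rho C_\eps/\eps)^p$. It remains to choose $\rho=\rho(\eps)$ small enough.
\end{proof}

\begin{defn}
A \emph{site} is a sequence $(y_k,r_k)$ in $M\times(0,\infty)$. Two sites are \emph{orthogonal} if
\begin{equation}\label{eq:orth}
\Big|\log\frac{r_k}{r_k'}\Big|+\frac{d(y_k,y_k')}{r_k+r_k'}\to\infty,
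\end{equation}
and \emph{equivalent} if this expression is bounded. Given a site, we write $\mu_k=r_k^{-N}\mu$ and, for $R>1$,
\[
E_k(v,R)=\{x\in B(y_k,Rr_k):\ r_k^s|v(x)|>1/R\}.
\]
A sequence $(v_k)$ is \emph{negligible} at the site if $\mu_k(E_k(v_k,R))\to0$ for every $R$.
\end{defn}

Objects indexed by $k$ need only be defined for large $k$. Orthogonality and negligibility are unaffected when a site is replaced by an equivalent one. We have
\begin{equation}\label{eq:cheb}
\begin{gathered}
\mu_k(E_k(v,R))\le R^q\|v\|_q^q,\\
E_k(v+v',R)\subset E_k(v,2R)\cup E_k(v',2R).
\end{gathered}
\end{equation}
Hence the sequences negligible at a given site form a vector space, which is closed with respect to the seminorm $\limsup_k\|v_k\|_q$.

On the Lorentz space $L^{q,t}(M)$ we use the quasinorm $\|u\|_{q,t}$ equal to the $\ell^t$-norm of $(2^j\mu\{|u|>2^j\}^{1/q})_{j\in\Z}$. Recall that $L^{q,q}=L^q$.

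\begin{thm}[Vanishing lemma]\label{thm:van}
If a bounded sequence $(u_k)$ in $H$ is negligible at every site, then $u_k\to0$ in $L^{q,t}(M)$ for all $t\in(p,\infty]$.
\end{thm}

\begin{proof}
Step 1. We use the usual dyadic truncation, as in \cite{Tartar,SaTi}. For $u\in H$ let $f_j=\min\{(|u|-2^j)_+,2^j\}$. These functions add up to $|u|$ and their gradients are carried by disjoint sets. Therefore
\[
\sum_{j\in\Z}2^{jp}\mu\{|u|>2^{j+1}\}^{p/q}\le K^p\sum_{j\in\Z}\|f_j\|^p\le K^p\|u\|^p .
\]
So $(u_k)$ is bounded in $L^{q,p}$, and it suffices to treat $t=\infty$.

Step 2. Let $\|u_k\|\le1$ and suppose that $\|u_k\|_{q,\infty}\not\to0$. Writing the levels as $r_k^{-s}$, we find $\eps\in(0,1)$ and $r_k>0$ with $r_k^{-N}\mu\{r_k^s|u_k|>1\}\ge2\eps$ on a subsequence. Lemma \ref{lem:cover}, applied after rescaling by $r_k$, gives points $y_k$ with
\[
\mu_k\big(B(y_k,\eps r_k)\cap\{r_k^s|u_k|>1\}\big)\ge\eps/n(\eps).
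\]
Thus $(u_k)$ is not negligible at $(y_k,r_k)$, a contradiction.
\end{proof}

\section{Profiles, bubbles and their decoupling}

\subsection{Uniform local compactness}

The next lemma is a Rellich theorem whose constants depend only on \eqref{eq:S}. For $p=2$, compactness of this kind is classically obtained from bounds on the heat kernel, cf. \cite{KK}. For general $p$ we compare a logarithmic Sobolev inequality with an entropy increment. The latter device is used in Tao's proof of the regularity lemma \cite{Tao}.

\begin{lem}\label{lem:rellich}
For all $b,\eps>0$ there is $n(b,\eps)\in\N$ with the following property. Every Borel set $A\subset M$ with $\mu(A)\le b$ has a partition into at most $n(b,\eps)$ Borel cells such that each $u\in H$ with $\|u\|\le1$ is within $\eps$, in $L^1(A)$, of a function constant on the cells.
\end{lem}

\begin{proof}
Let $\mathcal B=\{f\in H:\|f\|\le1,\ |f|\le\frac12\}$. If $\|u\|\le1$ and $T\ge1$, the truncation of $u$ at the levels $\pm T$ lies in $2T\mathcal B$ and differs from $u$ by at most $K^qT^{1-q}$ in $L^1$. So it suffices, given $\delta>0$, to approximate all $f\in\mathcal B$ with error $2(1+b)\delta$. Constants $C$ in this proof depend on $b$ and $\delta$.

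1. Choose $v_1,v_2,\dots\in\mathcal B$ for as long as it is possible to increase the measure of $A'=A\cap\bigcup_i\{|v_i|>\delta\}$ by more than $\delta$. This ends after at most $b/\delta$ steps, and then
\begin{equation}\label{eq:junk}
\int_{A\setminus A'}|f|\,d\mu\le(1+b)\delta\quad\text{for all }f\in\mathcal B.
\end{equation}
If no step was possible, we are done. Otherwise $\mu(A')>\delta$, and we put
\[
\varphi=\min\Big\{1,\sum_i(2|v_i|/\delta-1)_+\Big\},\qquad\psi=\varphi/\|\varphi\|_p,\qquad\nu=\psi^p\mu .
\]
Then $\varphi=1$ on $A'$, and $\nu$ is a probability measure. The quantities $\|\psi\|$, $\|\psi\|_\infty$ and $\mu\{\psi\neq0\}$ are at most $C$, and $\mu\le C\nu$ on $A'$.

2. Given $f_1,\dots,f_n\in\mathcal B$ and $\sigma\in\{-1,1\}^n$, let
\[
\theta_\sigma=\prod_{i=1}^n\frac{1+\sigma_if_i}2,\qquad\nu_\sigma=\int\theta_\sigma\,d\nu,\qquad I_n=\sum_\sigma\int\theta_\sigma\log\frac{\theta_\sigma}{\nu_\sigma}\,d\nu .
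\]
The $\theta_\sigma$ are positive and add up to $1$, and $I_0=0$. We claim that
\begin{equation}\label{eq:upper}
I_n\le N\log(1+n)+C .
\end{equation}
If $0\le h\in H$ and $\|h\|_p=1$, Jensen's inequality gives
\[
\int h^p\log h^p\,d\mu\le\frac p{q-p}\log\int h^q\,d\mu\le\frac Np\log(K^p\|h\|^p).
\]
Let $\psi_\sigma=\psi\theta_\sigma^{1/p}$, so that $\|\psi_\sigma\|_p^p=\nu_\sigma$. Apply the inequality to $\psi_\sigma/\|\psi_\sigma\|_p$, multiply by $\nu_\sigma$ and add. By concavity of the logarithm,
\[
I_n+\int\psi^p\log\psi^p\,d\mu=\sum_\sigma\int\psi_\sigma^p\log\frac{\psi_\sigma^p}{\nu_\sigma}\,d\mu\le\frac Np\log\Big(K^p\sum_\sigma\|\psi_\sigma\|^p\Big).
\]
Since $|d\psi_\sigma|\le\theta_\sigma^{1/p}(|d\psi|+2\psi\sum_i|df_i|)$, we have
\[
\sum_\sigma\|\psi_\sigma\|^p\le(\|\psi\|+2n\|\psi\|_\infty)^p.
\]
Finally $-\int\psi^p\log\psi^p\,d\mu\le\mu\{\psi\ne0\}$, and \eqref{eq:upper} follows.

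3. For $f\in\mathcal B$ let $c_\sigma=\nu_\sigma^{-1}\int f\theta_\sigma\,d\nu$ and $\Pi_nf=\sum_\sigma c_\sigma\theta_\sigma$. Take $f_{n+1}=f$. Pinsker's inequality for two-point distributions, followed by convexity, gives
\begin{align*}
I_{n+1}-I_n&=\sum_\sigma\int\theta_\sigma\sum_\pm\frac{1\pm f}2\log\frac{1\pm f}{1\pm c_\sigma}\,d\nu\\
&\ge\frac12\sum_\sigma\int\theta_\sigma(f-c_\sigma)^2d\nu\ge\frac12\int(f-\Pi_nf)^2d\nu .
\end{align*}
Now choose $f_{n+1}\in\mathcal B$ with $\int_{A'}|f_{n+1}-\Pi_nf_{n+1}|\,d\mu>\delta$, for as long as this is possible. Each step increases $I_n$ by at least $1/C$. By \eqref{eq:upper} the process ends at some $n\le C$, and then $\int_{A'}|f-\Pi_nf|\,d\mu\le\delta$ for all $f\in\mathcal B$.

Cut $A'$ into a bounded number of cells on which every $\theta_\sigma$ oscillates by at most $2^{-n}\delta$. As $|c_\sigma|\le\frac12$, every $\Pi_nf$ oscillates by at most $\delta$ on these cells. Adding the cell $A\setminus A'$ and using \eqref{eq:junk}, we get the required partition.
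\end{proof}

\subsection{Frames and profiles}

In the following definition $e_k$ takes the place of the map $\xi\mapsto\exp_{y_k}(r_k\xi)$ used in \cite{SaTi}.

\begin{defn}\label{def:frame}
Let $(y_k,r_k)$ be a site. Let $(X,m)$ be a standard Borel measure space, let $X_k$ be Borel sets of finite measure increasing to $X$, and let $e_k:X_k\to M$ be Borel injections. For functions $v_k$ on $M$ and $w\in L^q(X)$ put
\[
\hat v_k=r_k^s\,v_k\circ e_k,\qquad g_kw=r_k^{-s}\,w\circ e_k^{-1},
\]
both extended by zero. We say that $v_k$ \emph{converges strongly} to $w$ if $\|v_k-g_kw\|_q\to0$. These data form a \emph{frame} with \emph{limit space} $X$ if the following conditions hold.

(F1) There are $\eps_k\to0$ such that $|\mu_k(e_kA)-m(A)|\le\eps_km(A)$ for all Borel sets $A\subset X_k$.

(F2) For all $x,x'\in X$ the limits
\[
d_X(x,x')=\lim r_k^{-1}d(e_kx,e_kx'),\qquad\varrho(x)=\lim r_k^{-1}d(e_kx,y_k)
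\]
exist and are finite, and $X$ is separable for the pseudometric $d_X$.

(F3) For \emph{every} bounded sequence $(v_k)$ in $H$, each subsequence of $(\hat v_k)$ has an a.e. convergent subsequence.

(F4) There is a lower semicontinuous seminorm $\|\cdot\|_X:L^q(X)\to[0,\infty]$ with two properties. If $v_k\in H$ converges strongly to $w$ along a subsequence, then $\|w\|_X\le\liminf\|v_k\|$ along it. If $\|w\|_X<\infty$, there are $W_k\in H$ with
\begin{equation}\label{eq:bubble}
\|W_k-g_kw\|_q\to0,\qquad\|W_k\|\to\|w\|_X .
\end{equation}

We put $H(X)=\{w\in L^q(X):\|w\|_X<\infty\}$, and call a sequence satisfying \eqref{eq:bubble} a \emph{bubble} of $w$.
\end{defn}

A subsequence of a frame is a frame with the same seminorm. By (F1), $\|g_kw\|_q\to\|w\|_q$. Hence $\|w\|_q\le K\|w\|_X$, and by lower semicontinuity $H(X)$ is a Banach space.

A bubble is determined by $w$ up to a sequence vanishing in $H$. Indeed, if $W_k$ and $W_k'$ satisfy \eqref{eq:bubble}, then $\liminf\|\frac12(W_k+W_k')\|\ge\|w\|_X$ by (F4), and $H$ is uniformly convex.

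\begin{defn}
A sequence $(v_k)$ has the \emph{profile} $w\in L^q(X)$ in a frame if $\hat v_k\to w$ in measure on every $X_l$, and for every $R$
\begin{equation}\label{eq:tight}
\lim_{l\to\infty}\limsup_{k\to\infty}\mu_k\big(E_k(v_k,R)\setminus e_kX_l\big)=0 .
\end{equation}
\end{defn}

Condition \eqref{eq:tight} says that the charts miss no part of $v_k$ at the given site. By \eqref{eq:cheb} and (F1), profiles depend linearly on the sequence, and a sequence converging strongly to $w$ has the profile $w$. A sequence with profile $0$ is negligible at the site. In particular, if $(v_k)$ has the profile $w\in H(X)$ and $W_k$ is a bubble of $w$, then $v_k-W_k$ is negligible there.

The following statement is deduced from Lemmas \ref{lem:cover} and \ref{lem:rellich} in Section \ref{app:frames}.

\begin{prop}\label{prop:frames}
Let $(u_k)$ be bounded in $H$ and let $(y_k,r_k)$ be any site. On a subsequence there is a frame at this site in which $(u_k)$ has a profile $w$, and $\hat u_k\to w$ a.e.
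\end{prop}

\subsection{Decoupling}

We localize a function at a site by cutting it off both in space and in height. Put
\begin{gather*}
Q_k(R)=B(y_k,Rr_k)\times(R^{-1}r_k^{-s},Rr_k^{-s}),\\
G_k(v,R)=\{x:(x,|v(x)|)\in Q_k(R)\}\subset E_k(v,R).
\end{gather*}
For orthogonal sites and fixed $R$, the sets $Q_k(R)$ are disjoint for large $k$. So are the sets $G_k(v,R)$.

For $L>1$ let $R_L=2L^{2+q/p}$ and
\begin{gather*}
\chi_L(t)=\min\{1,(2-2t/R_L)_+\},\quad T_L(t)=\operatorname{sgn}(t)\,(\min\{|t|,L\}-1/L)_+,\\
P_{k,L}v=\chi_L\big(d(\cdot,y_k)/r_k\big)\,r_k^{-s}\,T_L(r_k^sv).
\end{gather*}
The function $P_{k,L}v$ vanishes outside $E_k(v,R_L)$, and $|P_{k,L}v|\le\min\{|v|,Lr_k^{-s}\}$.

\begin{lem}\label{lem:cut}
Let $(v_k)$ be bounded in $H$. Then
\begin{equation}\label{eq:cut}
|dP_{k,L}v_k|\le1_{G_k(v_k,R_L)}|dv_k|+h_{k,L},\qquad\|h_{k,L}\|_p\le C/L,
\end{equation}
with $C$ independent of $k$ and $L$. If $(v_k)$ has the profile $w$ in a frame, then $P_{k,L}v_k$ converges strongly to $w_L=\chi_L(\varrho)T_L(w)$ as $k\to\infty$, and $w_L\to w$ in $L^q(X)$ as $L\to\infty$.
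\end{lem}

\begin{proof}
Let $h_{k,L}$ be the modulus of the term containing the derivative of $\chi_L$. After rescaling by $r_k$, it is at most $2L/R_L$ and vanishes outside a set of measure at most $(LK\|v_k\|)^q$. This gives \eqref{eq:cut}.

By (F1), (F2) and bounded convergence, $P_{k,L}v_k-g_kw_L\to0$ in $L^q(e_kX_l)$ for each $l$. Outside $e_kX_l$, the integral of $|P_{k,L}v_k|^q$ is at most $L^q\mu_k(E_k(v_k,R_L)\setminus e_kX_l)$, and that of $|g_kw_L|^q$ tends to $\int_{X\setminus X_l}|w_L|^qdm$. Letting $l\to\infty$ and using \eqref{eq:tight}, we obtain strong convergence. The last assertion follows by dominated convergence.
\end{proof}

It follows that bubbles do not depend on the choice of frame. If $(v_k)$ has profiles $w$, $w'$ in two frames at one site, then $g_kw-g_k'w'\to0$ in $L^q$, since both terms are approximated by $P_{k,L}v_k$. By (F4), $w$ and $w'$ have the same norm and the same bubbles.

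From now on a superscript $(n)$ refers to the $n$-th of several sites or frames.

\begin{lem}\label{lem:bessel}
If a bounded sequence $(v_k)$ in $H$ has profiles $w^{(n)}$ in frames at pairwise orthogonal sites, then
\[
\sum_n\|w^{(n)}\|_{X^{(n)}}^p\le\liminf\|v_k\|^p .
\]
\end{lem}

\begin{proof}
Fix $J$ and $L$, and let $k$ be so large that the sets $Q_k^{(n)}(R_L)$, $n\le J$, are disjoint. The value $|P^{(n)}_{k,L}v_k(x)|$ does not exceed the length of
\[
\{t\in(0,|v_k(x)|):(x,t)\in Q_k^{(n)}(R_L)\}.
\]
Hence $\sum_{n\le J}|P_{k,L}^{(n)}v_k|\le|v_k|$. The sets $G_k^{(n)}(v_k,R_L)$ are disjoint as well, so \eqref{eq:cut} and Minkowski's inequality give
\[
\Big(\sum_{n\le J}\|P_{k,L}^{(n)}v_k\|^p\Big)^{1/p}\le\|v_k\|+CJ/L .
\]
Let $k\to\infty$, using Lemma \ref{lem:cut} and (F4). Then let $L\to\infty$, using lower semicontinuity, and finally let $J\to\infty$.
\end{proof}

\begin{lem}\label{lem:dec}
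{\rm(i)} A bubble is negligible at every site orthogonal to its own.

{\rm(ii)} If $W_k^{(n)}$, $n=1,\dots,J$, are bubbles of $w^{(n)}$ at pairwise orthogonal sites, then
\[
\Big\|\sum_nW_k^{(n)}\Big\|^p\to\sum_n\|w^{(n)}\|_{X^{(n)}}^p,\qquad\Big\|\sum_nW_k^{(n)}\Big\|_q^q\to\sum_n\|w^{(n)}\|_q^q .
\]
\end{lem}

\begin{proof}
Arguing along subsequences, we may assume that the ratio of any two scales involved converges in $[0,\infty]$. Let $W_k$ be a bubble of $w$ at $(y_k,r_k)$.

1. Since $\|W_k-P_{k,L}W_k\|_q\to\|w-w_L\|_q$, it suffices to prove (i) for $P_{k,L}W_k$ with $L$ fixed. This function is bounded by $Lr_k^{-s}$ and vanishes outside a subset of $B(y_k,R_Lr_k)$ of measure $O(r_k^N)$. Let $(y_k',r_k')$ be an orthogonal site. Negligibility there follows from the bound on the measure if $r_k/r_k'\to0$, and from the bound on the height if $r_k/r_k'\to\infty$. In the remaining case $B(y_k,R_Lr_k)$ and $B(y_k',Rr_k')$ are disjoint for large $k$.

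2. Let $\gamma_k=|dW_k|^p+V|W_k|^p+|W_k|^q$. We claim that
\begin{equation}\label{eq:loc}
\lim_{L\to\infty}\limsup_{k\to\infty}\int_{M\setminus F_{k,L}}\gamma_k\,d\mu=0,\qquad F_{k,L}=E_k(W_k,R_L)\setminus D_k,
\end{equation}
in two situations. In the first, $D_k=\emptyset$, and we put $\psi_k=0$. In the second, $D_k=\{(r_k')^s|v_k|>1/R\}$, where $R$ is fixed, $(v_k)$ is bounded in $H$ and $r_k'/r_k\to0$. Here we put
\[
\psi_k=\min\{1,(2R(r_k')^s|v_k|-1)_+\}.
\]
In both situations $\psi_k=1$ on $D_k$, $r_k^{-N}\mu\{\psi_k\ne0\}\to0$ and $r_k^{-s}\|d\psi_k\|_p\to0$.

Consequently $Z_k=(1-\psi_k)P_{k,L}W_k$ converges strongly to $w_L$. Moreover,
\[
|Z_k|\le1_{F_{k,L}}|W_k|,\qquad|dZ_k|\le1_{F_{k,L}}|dW_k|+h_{k,L}+Lr_k^{-s}|d\psi_k| .
\]
By (F4),
\[
\liminf_k\int_{F_{k,L}}\gamma_k\,d\mu\ge(\|w_L\|_X-C/L)_+^p+\|w_L\|_q^q .
\]
As $L\to\infty$, the lower limit of the right hand side is at least $\|w\|_X^p+\|w\|_q^q$. By \eqref{eq:bubble} this number is $\lim_k\int_M\gamma_k\,d\mu$, which proves \eqref{eq:loc}.

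3. Let $W_k'$ be a bubble at an orthogonal site, with density $\gamma_k'$. Write $E=E_k(W_k,R_L)$ and $E'=E_k'(W_k',R_L)$. Then
\[
\int_M\min\{\gamma_k,\gamma_k'\}\,d\mu\le\int_{E'}\gamma_k\,d\mu+\int_{M\setminus E'}\gamma_k'\,d\mu .
\]
Let $k\to\infty$ and then $L\to\infty$. The last term vanishes by the first case of \eqref{eq:loc}. If $r_k'/r_k\to0$, the preceding term vanishes by the second case, with $v_k=W_k'$. If $r_k'/r_k$ has a positive finite limit, then $E'\subset M\setminus E$ for large $k$, and the first case applies again. By symmetry, we always have $\int_M\min\{\gamma_k,\gamma_k'\}\,d\mu\to0$.

Partition $M$ into sets $\Omega_k^{(n)}$ on which $\gamma_k^{(n)}$ is the largest of the $J$ densities. Then $\int_{M\setminus\Omega_k^{(n)}}\gamma_k^{(n)}d\mu\to0$. So, up to errors vanishing in $L^p$ and $L^q$ respectively, the pairs $(dW_k^{(n)},V^{1/p}W_k^{(n)})$ and the functions $W_k^{(n)}$ are carried by the disjoint sets $\Omega_k^{(n)}$. This gives (ii).
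\end{proof}

\section{Profile decomposition for $H\hookrightarrow L^q(M)$}

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $1<p<q<\infty$, assume \eqref{eq:S}, and let $(u_k)$ be a bounded sequence in $H$. On a subsequence there exist at most countably many pairwise orthogonal sites $(y_k^{(n)},r_k^{(n)})$, frames at these sites in which $(u_k)$ has nonzero profiles $w^{(n)}\in H(X^{(n)})$,
\begin{equation}\label{eq:prof}
(r_k^{(n)})^{s}\,u_k\circ e_k^{(n)}\to w^{(n)}\quad\text{a.e. in }X^{(n)},
\end{equation}
and bubbles $W_k^{(n)}$ of $w^{(n)}$, with the following properties. The series $S_k=\sum_nW_k^{(n)}$ converges in $H$ unconditionally and uniformly in $k$, and
\begin{equation}\label{eq:rem}
u_k-S_k\to0\quad\text{in }L^{q,t}(M)\text{ for all }t\in(p,\infty],
\end{equation}
in particular in $L^q(M)$. Furthermore,
\begin{gather}
\lim\|S_k\|^p=\sum_n\|w^{(n)}\|_{X^{(n)}}^p\le\liminf\|u_k\|^p,\label{eq:energy}\\
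\int_M|u_k|^q\,d\mu\to\sum_n\int_{X^{(n)}}|w^{(n)}|^q\,dm^{(n)}.\label{eq:mass}
\end{gather}
One has $u_k-S_k\to0$ in $H$ if and only if $\|u_k\|^p\to\sum_n\|w^{(n)}\|_{X^{(n)}}^p$. If $p=2$, then
\begin{equation}\label{eq:pyth}
\|u_k\|^2=\sum_n\|w^{(n)}\|_{X^{(n)}}^2+\|u_k-S_k\|^2+o(1).
\end{equation}
For each $n$, either $r_k^{(n)}\to0$, or $r_k^{(n)}=1$ for all $k$, or $r_k^{(n)}\to\infty$. The last case does not occur if $\inf V>0$.
\end{thm}

\begin{proof}
We may assume that $\|u_k\|\le1$.

1. \emph{Sites.} Suppose that a subsequence and $n-1$ sites have been chosen. Consider all further subsequences, all sites orthogonal along them to those already chosen, and all $R>1$, such that
\[
\lim_k\int_{G_k(u_k,R)}|u_k|^q\,d\mu
\]
exists. Let $\beta_n$ be the supremum of these limits. If $\beta_n=0$, we stop. Otherwise we choose a subsequence, the $n$-th site and $R$ so that the limit is at least $\beta_n/2$. Any finite number of the chosen sets $G_k$ are disjoint for large $k$, so $\sum_n\beta_n\le2K^q$. Pass to the last subsequence, or to the diagonal one. Then the following hold.

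(a) The sequence $(u_k)$ is not negligible at a chosen site along any subsequence. Indeed, $\int_{G_k(u_k,R)}|u_k|^qd\mu\le R^q\mu_k(E_k(u_k,R))$.

(b) If a site is orthogonal to all chosen sites along a subsequence, then $(u_k)$ is negligible at it along this subsequence. Indeed, for such a site $\limsup_k\int_{G_k(u_k,R')}|u_k|^qd\mu\le\inf_n\beta_n=0$ for every $R'$. Hence $\mu_k(G_k(u_k,R'))\to0$. It remains to let $k\to\infty$ and then $R'\to\infty$ in
\[
\mu_k(E_k(u_k,R))\le\mu_k(G_k(u_k,R'))+(K/R')^q,\qquad R'>R.
\]

Properties (a) and (b) persist under passage to subsequences and to equivalent sites. So we may arrange that each sequence of scales tends to $0$, equals $1$, or tends to $\infty$.

2. \emph{Profiles.} Proposition \ref{prop:frames} and diagonalization give frames and profiles satisfying \eqref{eq:prof}. The rest of the proof applies to any frames in which $(u_k)$ has profiles. By (a), $w^{(n)}\ne0$. Lemma \ref{lem:bessel} gives the inequality in \eqref{eq:energy}, so that $w^{(n)}\in H(X^{(n)})$. At each chosen site,
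\[
1\ge(\inf V)\,r_k^p\int_M|r_k^su_k|^p\,d\mu_k ,
\]
and the integral has a positive lower limit by Fatou's lemma. Thus the scales are bounded if $\inf V>0$.

3. \emph{The series.} Take bubbles $W_k^{(n)}$ of $w^{(n)}$. By Lemma \ref{lem:dec}(ii) there are $k_1<k_2<\dots$ such that
\begin{equation}\label{eq:uncond}
\Big\|\sum_{n\in I}W_k^{(n)}\Big\|^p\le2\sum_{n\in I}\|w^{(n)}\|_{X^{(n)}}^p
\end{equation}
for all $I\subset\{1,\dots,J\}$ and $k\ge k_J$. Redefine $W_k^{(n)}$ as zero for $k<k_n$; it is still a bubble of $w^{(n)}$. Now \eqref{eq:uncond} holds for all $I$ and all $k$. This gives unconditional and uniform convergence of the series. With Lemma \ref{lem:dec}(ii), it also gives the equality in \eqref{eq:energy} and
\begin{equation}\label{eq:massS}
\|S_k\|_q^q\to\sum_n\|w^{(n)}\|_q^q .
\end{equation}

4. \emph{The remainder.} We show that the bounded sequence $u_k-S_k$ is negligible at an arbitrary site. Every subsequence has a further subsequence along which one of two cases occurs.

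Case A. The site is orthogonal to all chosen sites. Then $u_k$ is negligible by (b). So is $S_k$, by Lemma \ref{lem:dec}(i) and the uniform convergence of the series.

Case B. The site is equivalent to the $l$-th site, and hence orthogonal to the others. Then $u_k-W_k^{(l)}$ is negligible, since it has profile $0$ in the $l$-th frame. The sum $\sum_{n\ne l}W_k^{(n)}$ is negligible as in Case A.

Theorem \ref{thm:van} now gives \eqref{eq:rem}, and \eqref{eq:mass} follows from \eqref{eq:massS}.

5. \emph{The norm of the remainder.} For $\tau\in\R$ the sequence $S_k+\tau(u_k-S_k)$ differs from $u_k$ by a sequence vanishing in $L^q$, so it has the same profiles. By Lemma \ref{lem:bessel},
\[
\liminf\|S_k+\tau(u_k-S_k)\|\ge\lim\|S_k\| .
\]
If $\|u_k\|\to\lim\|S_k\|$, then the case $\tau=\frac12$ and uniform convexity give $\|u_k-S_k\|\to0$. The converse is clear. If $p=2$, expand the square and let $\tau\to0$ from both sides. This gives $(S_k,u_k-S_k)\to0$, which is \eqref{eq:pyth}.
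\end{proof}

\begin{remark}
As is known from \cite{Solimini}, $t=p$ cannot be allowed in \eqref{eq:rem}, even for $\dot H^{1,p}(\R^N)$. Let $\phi\in C_0^\infty(\R^N)\setminus\{0\}$, and let $u_k$ be a sum of disjointly supported translates of $k^{-1/p}2^j\phi(2^{j/s}\cdot)$, $j=1,\dots,k$. This sequence is bounded and vanishes in $L^q$, so it has no nonzero profiles. It does not vanish in $L^{q,p}$.
\end{remark}

\subsection{Corollaries}

In the first two corollaries and the remarks following them, $\mu$ is the Riemannian measure, $1<p<N=\dim M$ and $q=p^*$.

\begin{cor}
Theorem \ref{thm:main} holds for $\dot H^{1,p}(M)$ and $H^{1,p}(M)$ if $M$ is a Cartan--Hadamard manifold or a minimal submanifold of a Euclidean space. It holds for $H^{1,p}(M)$ if $M$ is a submanifold of a Euclidean space with bounded mean curvature.
\end{cor}

\begin{proof}
By \cite{HS,MS}, $\|f\|_{N/(N-1)}\le C\int_M(|df|+a|f|)\,d\mu$ for $f\in C_0^1(M)$. Here $a=0$ in the first two cases, and $a$ is a bound for the mean curvature in the third. Taking $f=|u|^{p(N-1)/(N-p)}$ and using H\"older's inequality gives \eqref{eq:S}.
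\end{proof}

\begin{cor}\label{cor:ricci}
Let $M$ be complete and connected, and assume one of the following.

{\rm(i)} $V=1$, the Ricci curvature is bounded below, and $\inf_y\mu(B(y,1))>0$.

{\rm(ii)} $V=0$, the Ricci curvature is nonnegative, and $\inf_{y,r}r^{-N}\mu(B(y,r))>0$.

Then Theorem \ref{thm:main} holds with each $X^{(n)}$ equal, up to a null set, to the pointed Gromov--Hausdorff limit of $(M,d/r_k^{(n)},y_k^{(n)})$ with its Hausdorff measure $\mathcal H^N$. The space $H(X^{(n)})$ consists of those $w\in L^q\cap W^{1,p}_{\rm loc}(X^{(n)})$ for which
\begin{equation}\label{eq:cheeger}
\|w\|_{X^{(n)}}^p=\int_{X^{(n)}}\big(|Dw|^p+V^{(n)}|w|^p\big)\,d\mathcal H^N
\end{equation}
is finite. Here $|Dw|$ is the minimal weak upper gradient, $V^{(n)}=1$ if {\rm(i)} holds and $r_k^{(n)}=1$, and $V^{(n)}=0$ otherwise.
\end{cor}

\begin{proof}
Inequality \eqref{eq:S} holds, see \cite[Chapter 3]{Hebey} for (i) and \cite{BK} for (ii). In Step 2 of the proof of Theorem \ref{thm:main}, use the frames of Section \ref{app:ricci}.
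\end{proof}

In case (ii) this describes the deflations. If $r_k\to\infty$ and $y_k$ stays within distance $O(r_k)$ of a fixed point, the profile is a function on an asymptotic cone $X$ of $M$. Every $w\in H(X)$ occurs, since a bubble of $w$ is a bounded sequence with profile $w$.

\begin{remark}
Let $M$ have bounded geometry and let $V=1$. If $r_k\to0$, one may take $X=\R^N$ and $e_k(\xi)=\exp_{y_k}(r_k\xi)$ for $|\xi|<r_k^{-1/2}$. Then $H(X)=\dot H^{1,p}(\R^N)$, and \eqref{eq:bubble} is satisfied by
\[
W_k(x)=r_k^{-s}\,\chi(\exp_{y_k}^{-1}x)\,w(r_k^{-1}\exp_{y_k}^{-1}x),
\]
where $\chi$ is a fixed cut-off function. If $r_k=1$, the pointed manifolds $(M,y_k)$ subconverge smoothly to a manifold $X$, and $H(X)=H^{1,p}(X)$. A bubble is obtained by cutting $w$ off on slowly growing balls and carrying it to $M$ by almost isometric diffeomorphisms. A nonzero weak limit $u$ of $(u_k)$ appears, by (b), as the bubble $W_k=u$ at a constant site, with $X=M$. For $p=2$ these are the three kinds of terms in \cite[Theorem 4.2]{SaTi}.
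\end{remark}

\begin{remark}\label{rem:sheets}
Under \eqref{eq:S} alone a profile need not be a function on the Gromov--Hausdorff limit, even if that limit exists. Remove from $\R^N$ the balls of radius $\eps_k<1/(8k)$ centered at $k^{-1}\Z^N$, where $k^N\eps_k^{N-p}\to0$. Let $M_k$ be the double of the remaining domain, with the metric smoothed near the seams by a uniformly bi-Lipschitz change. A function on either half extends into each hole $B$, with gradient in $L^p(B)$ bounded by a constant times its gradient in $L^p(2B\setminus B)$. Hence $M=\bigsqcup_kM_k$ satisfies \eqref{eq:S} with $V=0$.

The two copies of a point are at distance $O(1/k)$, and $M_k$ converges to $\R^N$. Let $u_k$ vanish on one half. On the other, let it be a fixed $\phi\in C_0^\infty(\R^N)\setminus\{0\}$, cut off near the holes at the energy cost $O(k^N\eps_k^{N-p})$. For $f\in C_0^\infty(\R^N)$, lifted to both halves, $\|u_k-f\|_q^q\to\|\phi-f\|_q^q+\|f\|_q^q$. This is bounded away from zero independently of $f$. The profile of $(u_k)$ is defined on two copies of $\R^N$ whose corresponding points are at $d_X$-distance zero. Other failures of distance to reflect energy are exhibited in \cite{LNN}.
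\end{remark}

We return to the general setting and extend Struwe's theorem \cite{Struwe}. For the $p$-Laplacian in Euclidean domains see \cite{MW}.

\begin{cor}
Assume \eqref{eq:S}, and let $\Phi(u)=\frac1p\|u\|^p-\frac1q\|u\|_q^q$. Suppose that $\Phi(u_k)$ is bounded and $\Phi'(u_k)\to0$ in $H^*$. Then $(u_k)$ is bounded, the decomposition of Theorem \ref{thm:main} has finitely many terms, and $u_k-S_k\to0$ in $H$. Each profile $w$ solves the limit equation on its space $X$, in the sense that
\begin{equation}\label{eq:limeq}
\frac1p\|z\|_X^p-\frac1p\|w\|_X^p\ge\int_X|w|^{q-2}w\,(z-w)\,dm,\qquad z\in H(X),
\end{equation}
and $\|w\|_X^p=\|w\|_q^q\ge K^{-N}$.
\end{cor}

\begin{proof}
Boundedness follows from $q\Phi(u_k)-\Phi'(u_k)u_k=(q/p-1)\|u_k\|^p$. By convexity, every bounded sequence $(v_k)$ in $H$ satisfies
\[
\frac1p\|v_k\|^p-\frac1p\|u_k\|^p\ge\int_M|u_k|^{q-2}u_k\,(v_k-u_k)\,d\mu+o(1).
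\]
For $v_k=S_k$ the right hand side vanishes. So $\|u_k\|^p$ converges to the sum in \eqref{eq:energy}, and $u_k-S_k\to0$ in $H$.

Next let $w=w^{(n)}$ and $v_k=S_k-W_k^{(n)}+Z_k$, where $Z_k$ is a bubble of $z$. By Lemma \ref{lem:dec}(ii) and \eqref{eq:uncond}, the left hand side converges to that of \eqref{eq:limeq}. The same is true of the right hand side, because $v_k-u_k$ converges strongly to $z-w$ and $|\hat u_k|^{q-2}\hat u_k\rightharpoonup|w|^{q-2}w$ in $L^{q/(q-1)}(X)$.

Taking $z=\tau w$ with $\tau$ near $1$ gives $\|w\|_X^p=\|w\|_q^q\le K^q\|w\|_X^q$, whence $\|w\|_X^p\ge K^{-N}$. By \eqref{eq:energy} there are finitely many profiles.
\end{proof}

\section{Appendix}

\subsection{Elementary properties of $H$}\label{app:H}

By \eqref{eq:S}, $H$ is a subspace of $L^q\cap W^{1,p}_{\rm loc}(M)$. It is uniformly convex, since $u\mapsto(du,V^{1/p}u)$ is an isometry into $L^p(T^*M)\oplus_pL^p(M)$. By reflexivity and Rellich's theorem in local charts, a bounded sequence has a subsequence converging weakly and a.e. to an element of $H$. Compactly supported $W^{1,p}$-functions belong to $H$.

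Let $u_1,\dots,u_n\in H$, and let $F:\R^n\to\R$ be Lipschitz with $F(0)=0$. Then $F(u_1,\dots,u_n)\in H$. Indeed, approximating the $u_i$ by test functions exhibits it as an a.e. limit of a bounded sequence in $H$. If $F$ vanishes near the origin, then $|F(\xi)|^p\le C|\xi|^q$, so the approximations are also bounded in $L^p$. In that case the same argument gives $\eta F(u_1,\dots,u_n)\in H$ for every bounded Lipschitz function $\eta$ on $M$.

\subsection{Construction of limit spaces}\label{app:frames}

\begin{proof}[Proof of Proposition \ref{prop:frames}]
Assume that $\|u_k\|\le1$. For each $k$ we measure distances in the manifold rescaled by $r_k$.

1. \emph{Cells.} By Lemma \ref{lem:cover}, there is a union $U_{k,i}$ of $n(2^{-i})$ balls of radius $2^{-i}$ which covers $\{r_k^s|u_k|>2^{-i}\}$ up to $\mu_k$-measure $2^{-i}$. Put $D_{k,0}=\emptyset$ and, for $j\ge1$,
\[
D_{k,j}=E_k(u_k,2^j)\cap\bigcap_{i>j}U_{k,i},\qquad A_{k,j}=D_{k,j}\setminus D_{k,j-1}.
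\]
The sets $D_{k,j}$ increase with $j$, and
\begin{equation}\label{eq:D}
\mu_k(D_{k,j})\le(2^jK)^q,\qquad\mu_k(E_k(u_k,2^j)\setminus D_{k,j})\le2^{-j}.
\end{equation}
For fixed $j$ they lie within distance $2^j$ of $y_k$ and are totally bounded uniformly in $k$.

Hence, for each $i\in\N$, $A_{k,j}$ has a partition into cells of diameter at most $1/i$ that satisfies Lemma \ref{lem:rellich} with $\eps=1/i$, the number of cells being bounded in terms of $i,j$ only. We call these the cells of generation $i$. Taking common refinements and adding empty cells, we make the partitions nested, and label their cells $C_{k,\tau}$ by the vertices $\tau$ of a tree that depends on $j$ but not on $k$.

There are countably many labels in all. Pass to a subsequence along which every $\mu_k(C_{k,\tau})$ has a limit $m_\tau$. For labels with $m_\tau>0$ choose points of $C_{k,\tau}$. On a further subsequence their mutual distances and their distances to $y_k$ converge.

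2. \emph{Charts.} Let $Y_j$ be a half-open interval of length $\lim_k\mu_k(A_{k,j})$. Following the tree, subdivide it into nested half-open intervals $I_\tau$ of lengths $m_\tau$. Let $X=\bigsqcup_jY_j$, with Lebesgue measure $m$.

Let $i_k$ increase to infinity so slowly that $\mu_k(C_{k,\tau})/m_\tau\to1$ uniformly over the labels with $m_\tau>0$ of generation $i_k$ in the trees $j\le i_k$. Any two nonatomic probability measures on standard Borel spaces are Borel isomorphic \cite[Theorem 17.41]{Kechris}. So for each of these labels there is a Borel bijection $I_\tau\to C_{k,\tau}$ that multiplies measure by a constant. Together these bijections define an injection $e_k$ on $X_k=\bigcup_{j\le i_k}Y_j$, and (F1) holds.

For each fixed $\tau$ we have $e_kI_\tau\subset C_{k,\tau}$ when $k$ is large. Therefore, for every $i$, each sequence in (F2) eventually lies within $2/i$ of a convergent sequence, and so it converges. Intervals of generation $i$ have $d_X$-diameter at most $1/i$, which gives separability. Finally $\mu_k(A_{k,j}\setminus e_kY_j)\to0$ for each $j$. With \eqref{eq:D}, this gives \eqref{eq:tight} for $(u_k)$.

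3. \emph{Compactness.} Let $\|v_k\|\le1$, and fix $i$ and $j$. The sequence $(\hat v_k)$ is bounded in $L^1(Y_j)$. For large $k$ it lies within $2/i$ of the finite-dimensional space of functions constant on the intervals of generation $i$. Hence it is precompact in $L^1(Y_j)$, and (F3) follows by diagonalization. In particular $\hat u_k\to w$ a.e. on a subsequence, and $w\in L^q(X)$ by Fatou's lemma.

4. \emph{The norm.} This is the standard compactness argument of $\Gamma$-convergence \cite{DalMaso}. For $l\in\N$ define seminorms on $L^q(X)$ by
\[
\Lambda_{k,l}(w)=\inf_{v\in H}\big(\|v\|+l\|v-g_kw\|_q\big).
\]
For large $k$ they are bounded by $2l\|w\|_q$, and $L^q(X)$ is separable. So on a subsequence $\Lambda_{k,l}$ converges pointwise, for every $l$, to a continuous seminorm $\Lambda_l$. Put $\|w\|_X=\sup_l\Lambda_l(w)$. This is a lower semicontinuous seminorm, and the first property in (F4) is immediate.

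If $\|w\|_X<\infty$, let $l_k\to\infty$ so slowly that $\limsup\Lambda_{k,l_k}(w)\le\|w\|_X$. Choose $W_k$ attaining the infimum in $\Lambda_{k,l_k}(w)$ up to $1/k$. Then $W_k$ converges strongly to $w$ and $\limsup\|W_k\|\le\|w\|_X$. By the first property, \eqref{eq:bubble} holds.
\end{proof}

\subsection{Limit spaces under a Ricci bound}\label{app:ricci}

Assume the hypotheses of Corollary \ref{cor:ricci}, and let $(y_k,r_k)$ be one of the chosen sites. The rescaled manifolds $M_k$ have a uniform lower Ricci bound. By the Bishop--Gromov inequality, their unit balls have measure bounded above and away from zero. By Gromov's compactness theorem and volume convergence \cite{CC}, on a subsequence the $M_k$ and a limit space $X$ embed isometrically in a proper metric space $Z$, in such a way that $y_k$ converges and $\mu_k\to m=\mathcal H^N|_X$ in duality with $C_c(Z)$.

Functions $f_k$ on $M_k$ are said to converge \emph{$L^p$-strongly} to $f\in L^p(X)$ if $f_k\mu_k\to fm$ in the same duality and $\limsup\|f_k\|_{L^p(\mu_k)}\le\|f\|_{L^p(m)}$. We use three known facts.

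(R1) A sequence bounded in $W^{1,p}(M_k)$, with supports in a fixed bounded subset of $Z$, has an $L^p$-strongly convergent subsequence \cite[Proposition 3.1]{NV2}.

(R2) If $f_k\to f$ $L^p$-strongly, then $\int|Df|^pdm\le\liminf\int|df_k|^pd\mu_k$, the left hand side being infinite unless $f\in W^{1,p}(X)$. Every $f\in W^{1,p}(X)$ is an $L^p$-strong limit of a sequence along which these energies converge \cite[Theorem 8.1]{AH}.

(R3) $L^p$-strong convergence is preserved by truncation and by multiplication by a bounded continuous function on $Z$ \cite[Proposition 3.3]{AH}.

1. \emph{Charts.} Take nested, locally finite Borel partitions of $Z$ into cells $Z_\tau$ with $m$-null boundaries, of diameter at most $1/i$ in generation $i$. Put $C_{k,\tau}=M_k\cap Z_\tau$ and $I_\tau=X\cap Z_\tau$, so that $\mu_k(C_{k,\tau})\to m(I_\tau)$. Discard the null sets among the $I_\tau$, and repeat Step 2 of Section \ref{app:frames}, with the $I_\tau$ of the first generation as the $Y_j$.

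We obtain maps $e_k$ satisfying (F1) and $d_Z(e_kx,x)\le1/i_k$, and hence (F2). For each $R$ there is $l$ such that $\mu_k(B(y_k,Rr_k)\setminus e_kX_l)\to0$. Thus \eqref{eq:tight} holds for every sequence.

2. \emph{Compactness.} Let $f_k$ be uniformly bounded and supported in a fixed bounded subset of $Z$. By Step 1, $f_k\mu_k\to fm$ is equivalent to $f_k\circ e_k\rightharpoonup f$ in $L^p(X)$, and the $L^p$-norms of $f_k$ and $f_k\circ e_k$ differ by $o(1)$. So $f_k\to f$ $L^p$-strongly if and only if $f_k\circ e_k\to f$ in $L^p(X)$. For such functions this is also equivalent to strong convergence of $r_k^{-s}f_k$ to $f$ in the sense of Definition \ref{def:frame}.

If $(v_k)$ is bounded in $H$, apply (R1) to $f_k=r_k^sP_{k,L}v_k$. On a given $X_l$ and for large $L$, we have $|\hat v_k-f_k\circ e_k|\le1/L$ outside a set of measure $CL^{-q}$. Hence $(\hat v_k)$ is precompact in measure on each $X_l$, which gives (F3). As in Section \ref{app:frames}, on a subsequence (F4) holds and $(u_k)$ has a profile.

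3. \emph{The norm.} Let $\mathcal N(w)^p$ be the integral in \eqref{eq:cheeger}, taken to be infinite outside $W^{1,p}_{\rm loc}(X)$. The constant $V^{(n)}$ there is the limit of the rescaled potentials $r_k^pV$.

Let $f$ be bounded with bounded support. Take a sequence on $M_k$ converging to $f$ in either of the two senses of Step 2. Truncate it at $\pm\|f\|_\infty$, and multiply it by a compactly supported Lipschitz function $0\le\zeta\le1$ on $Z$ that equals $1$ near the support of $f$. The new sequence converges to $f$ in both senses, by (R3) and Step 2. The $L^p$-norm of the gradient has increased by at most $o(1)$, since the old sequence vanishes in $L^p$ on the support of $d\zeta$. Comparing (R2) with (F4), we get $\|f\|_X=\mathcal N(f)$.

For general $w\in L^q(X)$, the computation in Lemma \ref{lem:cut} gives $\mathcal N(w_L)\le\mathcal N(w)+C/L$. If $w\in H(X)$, that lemma applied to a bubble gives $\|w_L\|_X\le\|w\|_X+C/L$. Both functionals are lower semicontinuous on $L^q(X)$, and they agree on $w_L$. Letting $L\to\infty$, we obtain $\|w\|_X=\mathcal N(w)$.

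\end{document}
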